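\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\scal}[2]{\langle #1, #2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Peak solutions and the solvability of ultra-hyperbolic operators on pseudo $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pseudo $H$-type group $G_{r,s}$ with $s>0$ carries a left-invariant ultra-hyperbolic operator $\Delta_{r,s}$. W.~Bauer, A.~Froehly and I.~Markina proved that this operator has a fundamental solution, and is locally solvable, exactly when $r=0$. We give a short proof of their theorem. For $r>0$ one matrix identity and one Gaussian integral produce exact solutions of $\Delta_{r,s}U_t=0$ which equal $1$ at the origin and tend to zero exponentially elsewhere as $t\to\infty$. Multiplying them by a cut-off function excludes a fundamental solution, even a local one. The same functions show that $\Delta_{r,s}$ is not locally solvable.
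\\
{\bf keywords:} ultra-hyperbolic operator, fundamental solution, local solvability, Clifford module
\\
{\bf MSC 2020:} primary: 35A08, secondary: 22E25, 35A01
\end{abstract}

\section{Introduction}

A left-invariant differential operator on a nilpotent Lie group need not have a fundamental solution, even when it is of second order with real coefficients. An instructive family of examples lives on the pseudo $H$-type groups $G_{r,s}$ of P.~Ciatti \cite{Ci}. Their center carries a scalar product of signature $(r,s)$, where we always assume $s>0$, and its complement carries one of signature $(n,n)$. An orthonormal basis $X_1,\ldots,X_{2n}$ of the complement determines the {\it ultra-hyperbolic operator}
\begin{equation}\label{eq:Delta}
\Delta_{r,s}=\sum_{j=1}^n\big(X_j^2-X_{n+j}^2\big).
\end{equation}

On the Heisenberg group $G_{0,1}$ fundamental solutions of \eqref{eq:Delta} were found by D.~M\"uller and F.~Ricci \cite{MR} and by J.~Tie \cite{Tie}. M\"uller and Ricci also developed a general solvability theory for second order operators with real principal part on 2-step nilpotent groups, based on representation theory \cite{MR,MR96}. The operators \eqref{eq:Delta} were studied for all $(r,s)$ by W.~Bauer, A.~Froehly and I.~Markina \cite{BFM}. We prove the following results of theirs:
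\begin{itemize}
\item[(a)] If $r=0$, then $\Delta_{r,s}$ has an explicit family of tempered fundamental solutions (\cite[Theorems 5.1 and 6.1]{BFM}; Theorem \ref{thm:existence} below).
\item[(b)] If $r>0$, then $\Delta_{r,s}$ has no fundamental solution in $\mathcal S'(G_{r,s})$ or in $\mathcal D'(G_{r,s})$ (\cite[Theorems 9.11 and 10.3]{BFM}; Theorem \ref{thm:main} below).
\item[(c)] If $r>0$, then $\Delta_{r,s}$ is not locally solvable. If $r=0$, then it maps $C^\infty(G_{r,s})$ onto itself (\cite[Theorem 10.3]{BFM}; Theorems \ref{thm:nonsolvable} and \ref{thm:onto} below).
\end{itemize}

Our simplification concerns the case $r>0$, which contains the main result (b). In \cite{BFM} the Fourier transform of $\Delta_{r,s}$ is split into two commuting operators. The first annihilates a Gaussian and the second generates a periodic flow. Averaging the Gaussian over the flow leads to a Schwartz function in the kernel of $\Delta_{r,s}$, which excludes tempered fundamental solutions. Non-solvability is then deduced from a criterion of M\"uller \cite{Mu91} (see also \cite{CR}), and the statement in $\mathcal D'$ from general equivalences in \cite{Ba,Mu91}.

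We replace all of these steps by a formula. Let $(x,z)$ be exponential coordinates, let $J_v$ denote Clifford multiplication by $v\in\RR^{r,s}$, and put $e=(1,0,\ldots,0)$. Up to a constant factor our solutions are
\begin{equation*}
U_t(x,z)=\int_{\RR^{r+s}}\exp\Big\{-\tfrac14|J_vx|^2+i\big(2v_1\scal{v}{z}_{r,s}-\scal{v}{v}_{r,s}\,z_1\big)-|v-\sqrt t\,e|^2\Big\}\,\dd v .
\end{equation*}
By the Clifford relations, $\Delta_{r,s}$ annihilates the integrand. The exponent is quadratic in $v$, so the integral can be evaluated, and one reads off that $U_t$ has an exponentially sharp peak at the origin. Statement (b) follows at once. No Fourier transform, flow, Schwartz estimate or solvability criterion enters.

Disproving solvability by means of peaked solutions of the transposed equation is the classical method of L.~H\"ormander \cite{Ho60}. Our cut-off and uniform boundedness arguments follow that method, as presented for the Lewy operator in \cite[Section 2]{Mu99}. The cancellation that puts a Gaussian into the kernel is the one used in \cite[Section 9]{BFM}, and on the Heisenberg group it occurs in \cite{MR}, cf.\ \cite[Section 4, Example 2]{Mu99}. Localizing by a Gaussian weight is familiar from the FBI transform. What we add is the quadratic parametrization by $v$ and the resulting closed form of $U_t$.
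\vspace{1ex}\par
The sections are arranged in the following way.

Section \ref{sec:groups} fixes the notation and collects the linear algebra that we need.

Section \ref{sec:zero} treats $r=0$. The formula and its verification are those of \cite{BFM} in condensed form, with an additional estimate that covers $s=1$. They are included to make the characterization complete.

In Section \ref{sec:positive}, which depends only on Section \ref{sec:groups}, we construct the peak solutions and prove (b).

Section \ref{sec:solvability} contains the proof of (c).

\section{Pseudo $H$-type groups and the ultra-hyperbolic operator}
\label{sec:groups}

Fix $r\ge0$ and $s\ge1$, put $m=r+s$, and let $\RR^{r,s}$ be $\RR^m$ with the form $\scal{z}{w}_{r,s}=\sum_{k\le r}z_kw_k-\sum_{k>r}z_kw_k$. An {\it admissible module} is a finite dimensional real vector space $V\neq0$ with a non-degenerate symmetric form $\scal{\cdot}{\cdot}_V$ and a linear map $\RR^{r,s}\ni z\mapsto J_z\in\operatorname{End}(V)$ such that
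\begin{equation*}
J_z^*=-J_z\qquad\mbox{\it and}\qquad J_z^2=-\scal{z}{z}_{r,s}I .
\end{equation*}
Here ${}^*$ is the transpose with respect to $\scal{\cdot}{\cdot}_V$. Consequently
\begin{equation}\label{eq:Clifford}
J_v^*J_v=J_vJ_v^*=\scal{v}{v}_{r,s}I,\qquad J_vJ_w+J_wJ_v=-2\scal{v}{w}_{r,s}I,\qquad \tr J_v=0 .
\end{equation}

If $\scal{z}{z}_{r,s}=-1$, then $J_z$ reverses the sign of $\scal{\cdot}{\cdot}_V$. Hence $V$ has signature $(n,n)$ for some $n\geq 1$. Take a basis $b_1,\ldots,b_{2n}$ with $\scal{b_j}{b_k}_V=\varepsilon_j\delta_{jk}$, where $\varepsilon_j=1$ for $j\le n$ and $\varepsilon_j=-1$ for $j>n$, and use it to identify $V$ with $\RR^{2n}$. On $\RR^{2n}$ and $\RR^m$ we write $x\cdot y$ and $|x|$ for the Euclidean product and norm. The map $\tau$ given by $\tau b_j=\varepsilon_jb_j$ satisfies
\begin{equation}\label{eq:tau}
\tau^*=\tau,\qquad\tau^2=I,\qquad\tr\tau=0,\qquad\scal{\tau x}{y}_V=x\cdot y .
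\end{equation}
Bilinear forms and ${}^*$ are extended to complex vectors and matrices {\it without} conjugation. For a complex vector $w$ we put $|w|^2=\overline w\cdot w$.

Define $[x,y]\in\RR^{r,s}$ for $x,y\in V$ by $\scal{z}{[x,y]}_{r,s}=\scal{J_zx}{y}_V$. The {\it pseudo $H$-type group} $G_{r,s}$ is $V\times\RR^{r,s}\cong\RR^d$, $d=2n+m$, with the product $(x,z)(y,w)=(x+y,z+w+\frac12[x,y])$. The left-invariant vector fields in \eqref{eq:Delta} are
\begin{equation}\label{eq:fields}
X_j=\frac{\partial}{\partial x_j}+\frac12[x,b_j]\cdot\nabla_z,\qquad\mbox{\it so that}\qquad X_j\scal{\eta}{z}_{r,s}=\frac12\scal{J_\eta x}{b_j}_V\quad(\eta\in\RR^{r,s}).
\end{equation}
They are divergence free, so $\Delta_{r,s}=\sum_j\varepsilon_jX_j^2$ is its own transpose. The tensor $\sum_j\varepsilon_jb_j\otimes b_j$ is the same for all orthonormal bases, and therefore so is $\Delta_{r,s}$. This allows us to adapt the basis.

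\begin{lemma}\label{lem:basis}
If $\scal{e}{e}_{r,s}=1$, then the basis can be chosen so that $\tau J_e=J_e\tau$.
\end{lemma}
\begin{proof}
Pick $b\in V$ with $\scal{b}{b}_V=\pm1$. Then $J_eb$ is orthogonal to $b$ and has the same square, so the two vectors span a definite $J_e$-invariant plane. Its orthogonal complement is non-degenerate and $J_e$-invariant, and we repeat the step there. For the resulting basis, ordered by sign, $\tau=\pm I$ on each of the planes.
\end{proof}

\section{Fundamental solutions in the case $r=0$}
\label{sec:zero}

Put $P(x)=\scal{x}{x}_V$ and $\mathcal L=\sum_j\varepsilon_j\partial_j^2$. The fundamental solutions of \cite{BFM} are built from the function
\begin{equation*}
h(y)=i\int_0^1(1-\rho^2)^{\frac n2-1}e^{iy\rho}\,\dd\rho,\qquad y\in\RR ,
\end{equation*}
which is bounded together with each of its derivatives.

\begin{lemma}\label{lem:h}
We have $yh''+nh'+yh=-1$ and $|h(y)|\le C|y|^{-1/2}$.
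\end{lemma}
\begin{proof}
Differentiation under the integral gives
\begin{equation*}
yh''+nh'+yh=\int_0^1\frac{\dd}{\dd\rho}\Big[(1-\rho^2)^{\frac n2}e^{iy\rho}\Big]\dd\rho=-1 .
\end{equation*}
For the estimate we may assume $|y|>1$. The weight $(1-\rho^2)^{\frac n2-1}$ is monotone and at most $(1-\rho)^{-1/2}$. So the interval $[1-|y|^{-1},1]$ contributes at most $2|y|^{-1/2}$. On the remaining interval the weight is at most $|y|^{1/2}$, and one partial integration gains a factor $|y|^{-1}$.
\end{proof}

Let $\mathcal F$ be the unitary Fourier transform on $\RR^d$, with $(\xi,\vartheta)$ dual to $(x,z)$.

\begin{theorem}\label{thm:existence}
Let $r=0$ and let $\lambda,\mu:\RR^s\to\CC$ be bounded and measurable with $\lambda+\mu=1$. Then
\begin{equation*}
K(\varphi)=(2\pi)^{-\frac d2}\int_{\RR^d}q\,\mathcal F\varphi\;\dd\xi\,\dd\vartheta,\qquad
q(\xi,\vartheta)=\frac1{|\vartheta|}\big(\lambda(\vartheta)h+\mu(\vartheta)\overline h\,\big)\Big(\frac{P(\xi)}{|\vartheta|}\Big),
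\end{equation*}
is a tempered distribution with $\Delta_{0,s}K=\delta_0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:h} we have $|q|\le C|\vartheta|^{-1/2}|P(\xi)|^{-1/2}$. The restriction of $P$ to the unit sphere vanishes only to first order, so $|P|^{-1/2}$ is integrable over the sphere. Polar coordinates in $\xi$ and in $\vartheta$ now show that the integral of $|q|$ over a ball is finite and grows at most polynomially with the radius. Thus $K$ is tempered.

Since $\vartheta\cdot z=-\scal{\vartheta}{z}_{0,s}$, the Fourier transform in $z$ turns $X_j$ into $\partial_j-\frac i2\scal{J_\vartheta x}{b_j}_V$, and hence $\Delta_{0,s}$ into $\mathcal L+\frac14|\vartheta|^2P(x)-i(J_\vartheta x)\cdot\nabla_x$. Transforming in $x$ as well, we find
\begin{equation*}
\mathcal F\Delta_{0,s}\mathcal F^{-1}=-P(\xi)-\tfrac14|\vartheta|^2\mathcal L+i(J_\vartheta^T\xi)\cdot\nabla_\xi ,
\end{equation*}
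where ${}^T$ is the Euclidean transpose. The vector field $(J_\vartheta^T\xi)\cdot\nabla_\xi$ is divergence free. It annihilates $P$, and therefore $q$, because $J_\vartheta^T\xi\cdot\tau\xi=\scal{\tau\xi}{J_\vartheta\tau\xi}_V=0$. Moreover $\mathcal L[g(P)]=4Pg''(P)+4ng'(P)$ for smooth $g$. As $h$ and $\overline h$ both solve the equation in Lemma \ref{lem:h}, we get $(-P-\frac14|\vartheta|^2\mathcal L)q=\lambda+\mu=1$. Partial integration in $\xi$ for fixed $\vartheta\ne0$ gives
\begin{equation*}
K(\Delta_{0,s}\varphi)=(2\pi)^{-\frac d2}\int_{\RR^d}\mathcal F\varphi\;\dd\xi\,\dd\vartheta=\varphi(0).\qedhere
\end{equation*}
\end{proof}

\section{On the non-existence of a fundamental solution for $r>0$}
\label{sec:positive}

Let $r>0$ and $e=(1,0,\ldots,0)\in\RR^{r,s}$, so that $\scal{e}{e}_{r,s}=|e|^2=1$. We use the basis of Lemma \ref{lem:basis}. For $v\in\RR^m$ and $p=(x,z)\in G_{r,s}$ put
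\begin{equation*}
\eta(v)=2\scal{v}{e}_{r,s}\,v-\scal{v}{v}_{r,s}\,e\qquad\mbox{\it and}\qquad F_v(p)=\tfrac14|J_vx|^2-i\scal{\eta(v)}{z}_{r,s}.
\end{equation*}

\begin{lemma}\label{lem:Gaussian}
For every $v\in\RR^m$ we have $\Delta_{r,s}\exp(-F_v)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Clifford} and \eqref{eq:tau} we have $J_{\eta(v)}=J_v^*J_eJ_v$ and $|J_vx|^2=\scal{J_v^*\tau J_vx}{x}_V$. Hence \eqref{eq:fields} gives
\begin{equation*}
X_jF_v=\tfrac12\scal{Mx}{b_j}_V,\qquad\mbox{\it where}\qquad M=J_v^*(\tau-iJ_e)J_v .
\end{equation*}
It follows that
\begin{equation*}
\exp(F_v)\,\Delta_{r,s}\exp(-F_v)=\sum_j\varepsilon_j\big((X_jF_v)^2-X_j^2F_v\big)=\tfrac14\scal{M^*Mx}{x}_V-\tfrac12\tr M .
\end{equation*}
Since $\tau$ and $J_e$ commute, $(\tau+iJ_e)(\tau-iJ_e)=\tau^2+J_e^2=0$. Using $J_vJ_v^*=\scal{v}{v}_{r,s}I$ we conclude that
\begin{align*}
M^*M&=\scal{v}{v}_{r,s}\,J_v^*(\tau+iJ_e)(\tau-iJ_e)J_v=0,\\
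\tr M&=\scal{v}{v}_{r,s}\tr(\tau-iJ_e)=0 .\qedhere
\end{align*}
\end{proof}

We superpose these solutions with a Gaussian weight:
\begin{equation}\label{eq:U}
U_t(p)=\pi^{-\frac m2}\int_{\RR^m}\exp\big\{-F_v(p)-|v-\sqrt t\,e|^2\big\}\,\dd v,\qquad t>0 .
\end{equation}
To evaluate the integral, recall that a complex symmetric $m\times m$ matrix $A$ with positive definite real part is invertible and satisfies
\begin{equation}\label{eq:Gauss}
\pi^{-\frac m2}\int_{\RR^m}\exp\{-v\cdot Av+2y\cdot v\}\,\dd v=(\det A)^{-\frac12}\exp\{y\cdot A^{-1}y\},\qquad y\in\RR^m .
\end{equation}
The root is the holomorphic branch that is positive for real $A$, see \cite[Appendix A]{Fo}.

\begin{lemma}\label{lem:peak}
We have $\Delta_{r,s}U_t=0$ and $U_t=a\exp(-t\Phi)$, where $a,\Phi\in C^\infty(G_{r,s})$ do not depend on $t$ and
\begin{equation*}
a(0)=1,\qquad\Phi(0)=0,\qquad\re\Phi(p)>0\quad\mbox{for }p\neq0 .
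\end{equation*}
\end{lemma}
\begin{proof}
As $\re F_v\ge0$, each $p$-derivative of $\exp(-F_v)$ grows at most polynomially in $v$, locally uniformly in $p$. So we may differentiate under the integral, and Lemma \ref{lem:Gaussian} gives $\Delta_{r,s}U_t=0$.

The function $F_v(p)$ is a quadratic form in $v$. Write it as $v\cdot Qv$ with a complex symmetric matrix $Q=Q(p)$. This matrix is polynomial in $p$, vanishes at $p=0$ and has positive semi-definite real part. Formula \eqref{eq:Gauss} with $A=I+Q$ and $y=\sqrt t\,e$ gives $U_t=a\exp(-t\Phi)$, where
\begin{equation*}
a=\det(I+Q)^{-\frac12},\qquad\Phi=1-e\cdot w,\qquad w=(I+Q)^{-1}e .
\end{equation*}
In particular $a(0)=1$ and $\Phi(0)=0$. From $\re(e\cdot w)=\re\big(\overline w\cdot(I+Q)w\big)\ge|w|^2$ we obtain
\begin{equation*}
\re\Phi\ \ge\ 1-2\re(e\cdot w)+|w|^2\ =\ |e-w|^2 .
\end{equation*}
The right hand side vanishes only if $Qe=0$. In that case, since $\eta(e+\sigma v)=e+2\sigma v+O(\sigma^2)$,
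\begin{equation*}
0=v\cdot Qe=\frac12\,\frac{\dd}{\dd\sigma}\Big|_{\sigma=0}F_{e+\sigma v}(p)=\tfrac14J_vx\cdot J_ex-i\scal{v}{z}_{r,s}\qquad\mbox{\it for all }v\in\RR^m .
\end{equation*}
The imaginary part gives $z=0$, and the real part at $v=e$ gives $x=0$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{thm:main}
Let $r>0$ and let $W$ be any open neighborhood of $0$ in $G_{r,s}$. Then no $K\in\mathcal D'(W)$ satisfies $\Delta_{r,s}K=\delta_0$. In particular, $\Delta_{r,s}$ has no fundamental solution in $\mathcal D'(G_{r,s})$ or in $\mathcal S'(G_{r,s})$.
\end{theorem}
\begin{proof}
Choose $\chi\in C_0^\infty(W)$ equal to $1$ near $0$. By Lemma \ref{lem:peak} the function $\Delta_{r,s}(\chi U_t)$ is supported in the compact set $\supp\nabla\chi$, on which $\re\Phi\ge2c$ for some $c>0$. Hence each of its derivatives is $O(\exp(-ct))$, uniformly on $W$. For every $u\in\mathcal D'(W)$ it follows that
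\begin{equation}\label{eq:decay}
(\Delta_{r,s}u)(\chi U_t)=u\big(\Delta_{r,s}(\chi U_t)\big)=O(\exp(-ct))\qquad\mbox{\it as }t\to\infty .
\end{equation}
But $\delta_0(\chi U_t)=1$ for all $t$.
\end{proof}

\begin{remark}
The family $F_v$ has a simple origin. For $\scal{v}{v}_{r,s}\ne0$ the map
\begin{equation*}
(x,z)\mapsto\big(J_vx,\ 2\scal{v}{z}_{r,s}v-\scal{v}{v}_{r,s}z\big)
\end{equation*}
is one of the well-known Clifford automorphisms of $G_{r,s}$ (cf.\ \cite{FM}), and it multiplies $\Delta_{r,s}$ by a constant. The function $\exp(-F_v)$ is the pull-back under this map of the single solution $\exp(-\frac14|x|^2+iz_1)$.
\end{remark}

\section{On the local and global solvability of $\Delta_{r,s}$}
\label{sec:solvability}

As in \cite{BFM}, we call $\Delta_{r,s}$ {\it locally solvable} if $\Delta_{r,s}C^\infty(W)\supset C_0^\infty(W)$ for some open neighborhood $W$ of $0$. By left-invariance the base point does not matter. For $r>0$ solvability fails even if we admit distributional solutions and let $W$ depend on the right hand side.

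\begin{theorem}\label{thm:nonsolvable}
Let $r>0$. There is $f\in C_0^\infty(G_{r,s})$ such that $\Delta_{r,s}u=f$ has no distributional solution in any neighborhood of $0$. In particular, $\Delta_{r,s}$ is not locally solvable.
\end{theorem}
\begin{proof}
Let $E$ be the Fr\'echet space of smooth functions supported in the closed unit ball of $\RR^d$. Suppose that for each $f\in E$ there is a solution $u$ in some neighborhood $W$ of $0$. With $\chi$ as above, \eqref{eq:decay} and Lemma \ref{lem:peak} give
\begin{equation*}
\int fU_t\,\dd p=(\Delta_{r,s}u)(\chi U_t)+\int(1-\chi)fU_t\,\dd p=O(\exp(-ct)),
\end{equation*}
where $c>0$ depends on $f$. So the functionals $f\mapsto\exp(\sqrt t)\int fU_t\,\dd p$, $t\ge1$, are pointwise bounded on $E$. By the Banach--Steinhaus theorem there are $C$ and $N$ with
\begin{equation*}
\Big|\int fU_t\,\dd p\Big|\le C\exp(-\sqrt t)\,\|f\|_{C^N}\qquad\mbox{\it for all }f\in E,\ t\ge1 .
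\end{equation*}
Insert $f(p)=t^{2d}\psi(t^2p)$, where $\psi\in E$ has integral $1$, and let $t\to\infty$. The right hand side tends to $0$. The integral on the left equals $\int\psi(p)U_t(t^{-2}p)\,\dd p$ and tends to $1$, because $a(0)=1$ and $t\Phi(t^{-2}p)=O(t^{-1})$ for $|p|\le 1$. This is a contradiction.
\end{proof}

For $r=0$ we pass from Theorem \ref{thm:existence} to global solvability by means of two textbook facts about a differential operator $L$ on $\RR^d$ with analytic coefficients and transpose $L^t$.
\begin{itemize}
\item[(i)] (Holmgren, \cite[Theorem 8.6.5]{Ho}.) Let $u$ be a distribution with $Lu=0$ near $p\in\supp u$. If a real linear function $\ell$ attains its maximum over $\supp u$ at $p$, then the principal symbol of $L$ vanishes at $(p,\dd\ell)$.
\item[(ii)] (Malgrange, \cite[Chapter 38]{Tr}.) Suppose that $Lu=f$ has a smooth solution on every bounded open set, for every $f\in C^\infty(\RR^d)$. Suppose also that for each compact set $B_1$ there is a compact set $B_2$ such that every compactly supported distribution $u$ with $\supp L^tu\subset B_1$ has $\supp u\subset B_2$. Then $LC^\infty(\RR^d)=C^\infty(\RR^d)$.
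\end{itemize}

\begin{theorem}\label{thm:onto}
The operator $\Delta_{0,s}$ is locally solvable and maps $C^\infty(G_{0,s})$ onto itself.
\end{theorem}
\begin{proof}
Let $K$ be as in Theorem \ref{thm:existence}. For $f\in C_0^\infty(G_{0,s})$ the group convolution $f*K$ is smooth, and left-invariance gives $\Delta_{0,s}(f*K)=f*\Delta_{0,s}K=f$. This proves local solvability and the first hypothesis of (ii).

For the second, let $u\ne0$ have compact support and $\supp\Delta_{0,s}u\subset[-R,R]^d$. Up to sign, the principal symbol at $\dd\ell$ is $\sum_j\varepsilon_j(X_j\ell)^2$. If it has no zero on $\supp u$, then by (i) the maximum of $\ell$ over $\supp u$ is attained in $[-R,R]^d$. Taking $\ell=\pm x_j$ we get $|x_j|\le R$ on $\supp u$ for all $j$. For $\ell=x_1\pm\kappa z_k$ the sum is $1+O(\kappa)$, uniformly in that region, so it has no zero there for a small $\kappa=\kappa(R)>0$. Hence $x_1\pm\kappa z_k\le(1+\kappa)R$, and so $|z_k|\le R+2R/\kappa$, on $\supp u$. Now (ii) applies.
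\end{proof}

\end{document}
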